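# Phase diffusion and transport in a noise driven Josephson junction at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resistively shunted Josephson junction exposed to $1/f$ noise is known to acquire an effective temperature at second order in the Josephson coupling $g$. We treat this problem at arbitrary $g$, for a junction of negligible capacitance with shunt $R=R_Q/q$, $q=3,4,\dots$. The Keldysh series then describes a unitary $(q-1)$-level system in a random field, and we prove that its memory decays exponentially. The steady-state current is therefore analytic in the bias, the coupling and the noise strength, and no sub-ohmic dissipation survives at low frequency. We also prove that noise of any strength makes the phase diffuse, however large $g$ is. The weak coupling limit depends on the noise-enhanced dimension $a$ of the Josephson operator. The effective temperature scales as $g^2$ for $a>1/2$, as $g^2\ln(1/g)$ at $a=1/2$, and as $g^{1/(1-a)}$ for $a<1/2$, where the second order theory diverges. For $1/2\le a<1$ we obtain the current-voltage crossover in closed form, for every rational $R/R_Q<1/2$. As $g\to0$ the zero-bias resistance tends to a function of the noise strength with a kink at $a=1/2$.

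## I. Introduction

Superconducting circuits and quantum Hall edges always feel some classical noise, often with a $1/f$ spectrum. A natural place to ask what such noise does to a quantum phase is the resistively shunted Josephson junction. At equilibrium its phase is localized for $R<R_Q=h/4e^2$ [1]. The same model describes an impurity in a Luttinger liquid [2].

Dalla Torre, Demler, Giamarchi and Altman showed that $1/f$ noise of dimensionless strength $F$ keeps the linear circuit critical. It raises the dimension of the Josephson operator to $a=(1+F)R/R_Q$ [3]. Their second order renormalization group (RG) analysis then produced an effective temperature $T_{\rm eff}\propto g^2$, which rounds the transition into a crossover [4,5]. For $a<1/2$ the second order coefficients diverge. Ref. [4] left this regime open and suggested that sub-ohmic dissipation is generated there. Schiró and Mitra reached a similar perturbative picture for an impurity in a quenched Luttinger liquid [6].

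Exact solutions exist for a constant bias without noise [7,8], and for a time-dependent drive at the free fermion point $R=R_Q/2$ [9]. We know of no previous result for the interacting noisy problem that holds at all couplings.

Here we supply such results for $R=R_Q/q$ with integer $q\ge3$.

1. The steady-state supercurrent exists and is real-analytic in the bias, in $g>0$ and in $F>0$. The admittance is analytic at zero frequency.
2. For every $g>0$ and $F>0$ the phase diffuses, and $0<T_{\rm eff}<\infty$.
3. The limit $g\to0$ changes character at $a=1/2$. We determine the scaling of $T_{\rm eff}$ and of the current on both sides, Eqs. (23)–(27).

We build on several known ingredients. The real-time Coulomb gas series is standard [10], and its $q$-oscillator structure was identified in Ref. [11]. Roots of unity were used for the equilibrium model in Ref. [12], and representing bath fluctuations by classical noise is familiar from Ref. [13]. Our contribution is to use the unitarity of the truncated series to control the noisy steady state at infinite times.

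Section II defines the model. Section III proves the loss of memory, and a reader who accepts Eq. (16) can pass over it. Section IV derives the physical results, and Sec. V discusses their scope. Four appendices contain the remaining estimates.

## II. Model

We set $\hbar=2e=1$, so that $R_Q=2\pi$, and write $\alpha=R/R_Q$. Unless stated otherwise, $\alpha=1/q$ with $q\ge3$. In the interaction picture of the resistor, the Hamiltonian for $t>0$ is

$$H(t)=-g\cos\left[\theta_0(t)+X(t)+Vt\right].\tag{1}$$

Here $V=RI$ is fixed by the bias current $I$, $X$ is the classical noise, and $\theta_0$ is the phase across the resistor at zero temperature. We take the capacitance to zero and normal order the exponentials. For charges $\sigma_j=\pm1$ that sum to zero,

$$\Big\langle\prod_j e^{i\sigma_j\theta_0(t_j)}\Big\rangle=\prod_{j<l}\left[i(t_j-t_l)+0\right]^{2\alpha\sigma_j\sigma_l}.\tag{2}$$

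All other averages vanish. The full phase and the charge that has crossed the junction are

$$\theta(t)=\theta_0(t)+X(t)+Vt-RN(t),\qquad N(t)=\int_0^t g\sin\theta\,dt'.\tag{3}$$

We build the noise from rectangular pulses of all durations longer than $1/\Lambda$. Let $M_X$ be Gaussian white noise on the set of intervals $J=(u,v)$, with variance measure $\mu_X$. Then

$$X(t)=\int_{J\ni t}dM_X(J),\qquad d\mu_X=2\alpha F\,\Theta(v-u-1/\Lambda)\,\frac{du\,dv}{(v-u)^2}.\tag{4}$$

Only increments of $X$ are finite, and only they are needed. The spectrum is $2\pi\alpha F/|\omega|$ for $|\omega|\ll\Lambda$, so Eq. (4) is $1/f$ noise with a particular cutoff. We write $\mathbb E$ for averages over classical randomness.

At $g=0$ the Cooper pair correlation function has modulus

$$K(\tau)=\tau^{-2\alpha}\begin{cases}e^{-2\alpha F\Lambda\tau},&\Lambda\tau\le1,\\ (e\Lambda\tau)^{-2\alpha F},&\Lambda\tau\ge1.\end{cases}\tag{5}$$

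With $a=\alpha(1+F)$, the function $K$ is decreasing and $\tau^{2a}K$ is nondecreasing. Our $F$ and $a$ are the $\bar F$ and $\tilde R$ of Ref. [4]. We abbreviate $k=g^2K$ and $s_p=\sin(\pi\alpha p)$.

The observables are the supercurrent and its zero-frequency noise at zero bias,

$$I_s(V)=\lim_{T\to\infty}\frac{\mathbb E\langle N(T)\rangle}{T},\qquad S=\lim_{T\to\infty}\frac{\mathbb E\langle N(T)^2\rangle}{T}\bigg|_{V=0}.\tag{6}$$

They determine the zero-bias resistance and the effective temperature,

$$R_d=R\,[1-RI_s'(0)],\qquad T_{\rm eff}=RS/2.\tag{7}$$

After smoothing in time, the increments of $\theta_0+X$ have variance $O(\ln T)$. By Eq. (3) the phase therefore diffuses with constant $RT_{\rm eff}$, as it would across a bare resistor at temperature $T_{\rm eff}$. At lowest order in $g$, and up to normalization, this is the temperature used in Refs. [4,5].

## III. Keldysh framework

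Below, $C$ denotes constants that do not depend on $T$ or on the number of blocks.

### A. Reduction to a finite number of levels

Expand $e^{i\theta(t_0)}$ in nested commutators with $H(t_1),\dots,H(t_n)$, where $t_0>t_1>\dots>t_n$. Vertex $j$ carries a charge $\sigma_j$, with $\sigma_0=1$. We call $p_j=\sigma_0+\dots+\sigma_j$ the height.

By Eq. (2), placing vertex $j$ to the left or right of the later vertices gives the phase $e^{\mp i\pi\alpha\sigma_jp_{j-1}}$. Each commutator therefore contributes $-g\sigma_js_{p_{j-1}}$. For $\mathcal N(T)=g\int_0^T\mathbb E\langle e^{i\theta(t)}\rangle dt$, whose imaginary part is $\mathbb E\langle N(T)\rangle$, we obtain

$$\mathcal N(T)=g\sum_{\rm paths}\int_{T>t_0>\dots>t_n>0}W\,e^{iV\sum_j\sigma_jt_j}\prod_{j=1}^n(-g\sigma_js_{p_{j-1}}),\tag{8}$$

$$W=\prod_{j<l}K(t_j-t_l)^{-\sigma_j\sigma_l}.\tag{9}$$

The paths run from $p_0=1$ to $p_n=0$. Since $s_0=s_q=0$, they stay in $\{1,\dots,q-1\}$ until the last step.

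On these $q-1$ levels define $\hat p|p\rangle=p|p\rangle$ and $B=\sum_p\sqrt{s_ps_{p+1}}\,|p\rangle\langle p+1|$. Let $\xi(t)$ be a random function whose neutral moments are $W$, and let

$$\partial_tU(t,s)=\left[iV\hat p+g\,\xi^*(t)B^T-g\,\xi(t)B\right]U(t,s),\qquad U(s,s)=1.\tag{10}$$

Using $\sum_j\sigma_jt_j=\sum_jp_j(t_j-t_{j+1})$, the series (8) becomes

$$\mathcal N(T)=g^2s_1\,\mathbb E\int_0^Tdt\int_0^tds\;\xi(t)\,U_{11}(t,s)\,\xi^*(s).\tag{11}$$

So far $\alpha<1/2$ could be any fraction with denominator $q$. For $\alpha=1/q$ the matrix $B$ is real, so $U$ is unitary for every realization of $\xi$.

### B. Splitting the noise into blocks

We construct $\xi$ by extending Eq. (4) to the zero-point fluctuations, following the cone construction of log-correlated fields [14]. Let $M$ be white noise with variance measure $\mu$, and set

$$d\mu=d\mu_X+2\alpha\frac{du\,dv}{(v-u)^2},\qquad \xi(t)=(e/\epsilon)^\alpha\exp\Big[i\int_{J\ni t,\,|J|>\epsilon}dM\Big].\tag{12}$$

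Intervals that cover all of $(0,T)$ cancel from neutral products and are omitted.

Let $Q(J)$ be the total charge in $J$. A moment of $n$ factors $\xi$ or $\xi^*$ equals $(e/\epsilon)^{n\alpha}\exp(-\frac12\int_{|J|>\epsilon} Q^2d\mu)$. For neutral charges,
$$Q^2=-\sum_{j<l}\sigma_j\sigma_l(1_{t_j\in J}-1_{t_l\in J})^2 .$$
Intervals of length $y$ that contain exactly one of two points a distance $\tau$ apart occupy a range of positions of length $2\min(y,\tau)$. Integrating over $y$ gives Eq. (9) as $\epsilon\to0$.

Now cut $(0,T)$ into blocks of length $\delta$. The *cell* $(i,j)$ is the set of intervals with endpoints in blocks $i$ and $j$, where the two outer half-lines count as extra blocks. Different cells carry independent noise. The diagonal cell $(i,i)$ affects only block $i$.

A bar will denote the average over the diagonal cells, followed by $\epsilon\to0$. It turns $n$ charges in a block $\mathcal I$ into $w\,e^{i\sum_j\sigma_j\varphi(t_j)}$. Here $\varphi$ is the real field produced by the off-diagonal cells, and

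$$w=\lim_{\epsilon\to0}(e/\epsilon)^{n\alpha}\exp\Big[-\frac12\int_{J\subset \mathcal I,\,|J|>\epsilon}Q^2d\mu\Big].\tag{13}$$

Appendix A shows that, for any charges and uniformly in $\epsilon$,

$$g^n\int_{\rm ordered}w\le\Big(\frac{C\kappa\delta}{n}\Big)^{n/2},\qquad\kappa=\int_0^\delta k(\tau)\,d\tau.\tag{14}$$

Every barred series thus converges absolutely, with a bound independent of $\varphi$. Taking $\delta=T$ and using $W\le w$ shows that Eq. (8) converges for all $g$ and $T$.

### C. Loss of memory

Let $U_i$ be the propagator across block $i=(b,b+\delta)$, and define
$$f_i=g\sqrt{s_1}\int_b^{b+\delta} U(b+\delta,s)|1\rangle\,\xi^*(s)\,ds,\qquad \ell_i=g\sqrt{s_1}\int_b^{b+\delta}\xi(t)\,\langle1|U(t,b)\,dt.$$
Let $\Psi_0$ be the part of Eq. (11) with $s$ and $t$ in one given block. Since the diagonal cells are independent, the part with $s$ in block $0$ and $t$ in block $m\ge1$ is

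$$\Psi_m=\mathbb E\left[\bar\ell_m\bar U_{m-1}\cdots\bar U_1\bar f_0\right].\tag{15}$$

The matrices $\bar U_i$ have long-range correlations, but their norms are much simpler. An interval that covers block $i$ shifts $\varphi$ there by a constant $c$. This conjugates $\bar U_i$ by $e^{ic\hat p}$ and leaves $\|\bar U_i\|$ unchanged. Hence $\|\bar U_i\|$ depends only on cells with an index equal to $i$, and each cell enters at most two norms.

We use Finner's inequality [15] in the following form. If $h_1,h_2,\dots$ are nonnegative functions of independent variables, and each variable enters at most two of them, then $\mathbb E\prod h_i\le\prod(\mathbb Eh_i^2)^{1/2}$. Together with Eq. (14) it gives

$$|\Psi_m|\le C\,r^{m-1},\qquad r^2=\mathbb E\|\bar U_1\|^2.\tag{16}$$

Unitarity implies $\|\bar U_1\|\le1$. Appendix B shows that for small enough $\delta$ this inequality is strict with positive probability. Thus $r<1$ for every $g>0$, $F\ge0$ and real $V$. By dominated convergence, $r$ is continuous in these parameters.

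The same argument applies if a bounded number of blocks contain an extra vertex or an arbitrary real drive. Those blocks are bounded by Eq. (14) instead.

## IV. The noisy Josephson junction

### A. Steady state and linear response

Summing over blocks gives $\mathcal N(T)=T\Psi+O(1)$. The steady state therefore exists, with

$$I_s(V)={\rm Im}\,\Psi(V),\qquad\Psi=\delta^{-1}\sum_{m\ge0}\Psi_m.\tag{17}$$

Apart from the bias factor, all weights in Eq. (8) are real, so $I_s$ is odd.

*Analyticity.* Each $\Psi_m$ is entire in $V$ and $g$, and analytic for ${\rm Re}\,F>0$. The modulus of $W$ is its value at ${\rm Re}\,F$, which is at most the product of the block weights $w$. Hence $|\Psi_m|\le C^{m+1}$ on compact complex sets, while Eq. (16) holds for real parameters.

Since $\ln|\Psi_m|$ is subharmonic, the two-constants theorem interpolates between these bounds. Applied to each variable in turn, it gives geometric decay in a complex neighborhood of each real point. Thus **$I_s$ is real-analytic in $(V,g,F)$ for all $g>0$ and $F>0$.** The current shows no phase transition at any nonzero coupling and noise.

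*Admittance.* An extra phase $h(t)$ in Eq. (1) multiplies each path by $e^{i\sum_j\sigma_jh(t_j)}$. At $V=0$, the response of the current to $h\propto e^{-i\omega t}$ is therefore obtained by inserting $\sum_j\sigma_je^{i\omega(t_0-t_j)}$ in Eq. (8). Each term of this insertion modifies one block, so the $m$th contribution is at most
$$C(m+1)\,r^m\,e^{(m+1)\delta|{\rm Im}\,\omega|}.$$
The response is thus analytic in a strip, and it vanishes at $\omega=0$ by neutrality. Dividing by $-i\omega$ gives an analytic admittance $Y(\omega)$, with $Y(0)=I_s'(0)$.

The impedance $R[1-RY(\omega)]$ therefore contains no fractional power of $\omega$. This excludes the low-frequency sub-ohmic term suggested in Ref. [4] for $a<1/2$.

*The supercurrent is not identically zero.* We will need this fact below. For ${\rm Im}\,V>0$ we have $\|\bar U_i\|\le e^{-\delta\,{\rm Im}V}$, so $\Psi$ is analytic in the upper half-plane. The vector $f(t)=g\sqrt{s_1}\int_0^tU(t,s)|1\rangle\xi^*(s)ds$ obeys

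$$2g\sqrt{s_1}\,{\rm Re}\left[\xi\,\langle1|f\rangle\right]=\partial_t\|f\|^2+2\,{\rm Im}V\,\langle f|\hat p|f\rangle.\tag{18}$$

Integrating in time shows that ${\rm Re}\,\Psi\ge0$ there.

Suppose $I_s$ vanished for all real $V$. Schwarz reflection would then make $\Psi$ an entire function with nonnegative real part, hence a constant. But Appendix A gives $\Psi(iy)\simeq s_1\int_0^\infty k\,e^{-y\tau}d\tau$ for large $y$. This is nonzero and tends to zero, a contradiction.

### B. Effective temperature at arbitrary coupling

Appendix C shows that the limit $S$ exists and is finite. We now prove that it is positive. The idea is that a sawtooth pulse pumps charge, and that $1/f$ noise produces such pulses at a finite rate.

Work at zero bias, and choose $V_1$ with $I_s(V_1)\ne0$. Let $h(t)$ rise from zero with slope $V_1$ for a time $L$ that is a multiple of $\delta$. It then returns linearly to zero within one block. With this drive, the terms (15) are of three kinds.

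- Terms whose blocks avoid the pulse are real and carry no charge.
- Terms whose blocks lie on the ramp equal those at bias $V_1$. Their imaginary parts sum to $LI_s(V_1)+O(1)$.
- The remaining terms cross an end of the ramp or include the return block. Their sum is at most $C\sum_m(m+1)r^m$, where $r$ is the larger of its values at $0$ and $V_1$.

The last bound holds however steep the return is. The mean pumped charge is therefore

$$\Delta=L\,I_s(V_1)+O(1),\tag{19}$$

uniformly in $L$, in $T$ and in the position of the pulse. Fix $L$ so that $|\Delta|\ge1$.

Next we realize $h$ as a shift of the white noise $M_X$. Let $\nu$ be a bounded probability density with compact support, lying more than $1/\Lambda$ after the end of the pulse. Define $\psi$ by $\psi\,d\mu_X=h'(u)\nu(v)\,du\,dv$. Then $\int_{J\ni t}\psi\,d\mu_X=h(t)$. Because $F>0$, the norm $\|\psi\|^2=\int\psi^2d\mu_X$ is finite. All intervals involved lie in a window of some length $L'$.

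Place translates $\psi_i$ in $\lfloor T/L'\rfloor$ disjoint windows. The likelihood ratios
$$\mathcal L_i=\exp\Big(\int\psi_i\,dM_X-\tfrac12\|\psi\|^2\Big)$$
are independent, with mean $1$ and variance $e^{\|\psi\|^2}-1$.

Let $n(X)=\langle N(T)\rangle$ be the quantum average at fixed noise. Since $\mathbb E\,n=0$, we have $\mathbb E[n\,(\mathcal L_i-1)]=\mathbb E\,n(X+h_i)$, which has modulus at least $1$. Bessel's inequality, used as in the Chapman–Robbins bound [16], gives

$$\mathbb E\langle N(T)^2\rangle\ge\mathbb E\,n^2\ge\frac{\lfloor T/L'\rfloor}{e^{\|\psi\|^2}-1}.\tag{20}$$

We conclude that

$$\boxed{\,0<T_{\rm eff}<\infty\quad\text{for all } g>0 \text{ and } F>0.\,}\tag{21}$$

Arbitrarily weak $1/f$ noise destroys phase localization at every Josephson coupling.

### C. Dynamical phase diagram

We now let $g\to0$ at fixed $F>0$ and $\Lambda$. For $a<1$ define $\Lambda_S\propto g^{1/(1-a)}$ by writing $k(\tau)=\Lambda_S^{2-2a}\tau^{-2a}$ for $\tau\ge1/\Lambda$. This is the scale at which the first order flow of Ref. [4] reaches strong coupling. For any $a$, define a rate $\gamma$ and a number $\eta$ by

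$$\gamma=s_1s_2\int_0^{1/\gamma}k(\tau)\,d\tau,\qquad\eta^2=\frac{k(1/\gamma)}{\gamma^2}.\tag{22}$$

The first equation has a unique solution, since its right side decreases with $\gamma$. From Eq. (5), as $g\to0$:

- for $a>1/2$, $\gamma\propto g^2$ and $\eta^2\propto g^{4a-2}$;
- for $a=1/2$, $\gamma\simeq s_1s_2\Lambda_S\ln(\Lambda/\Lambda_S)$ and $\eta^2\simeq\Lambda_S/\gamma$;
- for $a<1/2$, $\gamma\propto\Lambda_S$ and $\eta^2\to(1-2a)/s_1s_2$.

#### 1. Scaling regime, $a<1/2$

In units $\Lambda_S=1$ the limit is $\Lambda\to\infty$, with $g=(e\Lambda)^{\alpha F}$. This factor is exactly the normalization in Eq. (13), with $1/\Lambda$ in the role of $\epsilon$. Hence $g^nw$ and $\varphi$ converge to their noiseless forms with $\alpha$ replaced by $a$, while the factors $s_p$ stay unchanged.

The bound $k\le\tau^{-2a}$ is integrable, so Appendix A gives dominated convergence of every block series. Appendix B applies to the limit. Thus $r$ stays bounded away from $1$ for a fixed small $\delta$, and the sum (17) converges uniformly.

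The reflection argument of Sec. IV A also applies to the limit, so the limiting current is not identically zero. We can therefore choose $V_1$, $L$ and $\psi$ in Eq. (20) independently of $\Lambda$. The bounds of Appendix C are uniform as well. The result is

$$\frac{I_s(x\Lambda_S)}{\Lambda_S}\to\Phi(x),\qquad c_1\Lambda_S\le T_{\rm eff}\le c_2\Lambda_S.\tag{23}$$

The odd analytic function $\Phi\not\equiv0$ and the constants $0<c_1\le c_2<\infty$ depend only on $q$ and $F$.

Ref. [5] inferred from $T_{\rm eff}\propto g^2\ll\Lambda_S$ that superconducting behavior always appears in this regime as $g\to0$. Equation (23) shows that the two scales are of the same order. Reducing $g$ does not widen the window between them.

#### 2. Shot noise regime, $a\ge1/2$

Here $\eta\to0$, and the charges bind into dipoles much shorter than $1/\gamma$. The threshold $a=1/2$ is the one at which the imaginary exponential of a log-correlated field turns into white noise [17]. Appendix D sums the dipoles, bounds the remainder uniformly in time, and finds $S\simeq\gamma/2s_1^2$.

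The two regimes together give

$$\begin{aligned}&T_{\rm eff}\simeq\pi\alpha\cos(\pi\alpha)\,g^2\!\int_0^\infty\! K\,d\tau, && a>1/2,\\ &T_{\rm eff}\simeq\pi\alpha\cos(\pi\alpha)\,\Lambda_S\ln(\Lambda/\Lambda_S)\ \propto\ g^2\ln(1/g), && a=1/2,\\ &T_{\rm eff}\asymp\Lambda_S\ \propto\ g^{1/(1-a)}, && a<1/2.\end{aligned}\tag{24}$$

The first line shows that the $g^2$ law of Ref. [4] is asymptotically exact for $a>1/2$, even where the coupling is relevant. The other two lines replace it where it fails.

### D. Current voltage characteristics of the junction

Consider any limit in which $\eta\to0$ and $a$ tends to a value in $[1/2,1)$. Appendix D proves that

$$I_s(V)=s_1\eta^2\gamma\left[\int_0^\infty x^{-2a}e^{-x}\sin\frac{xV}{\gamma}\,dx+o(1)\right].\tag{25}$$

The convergence is uniform for bounded $V/\gamma$, and the derivatives converge too. The proof does not use unitarity, so **Eq. (25) holds for every rational $\alpha<1/2$.**

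For $1/2<a<1$ the integral gives
$$I_s\simeq s_1\,\Gamma(1-2a)\,\Lambda_S^{2-2a}\;{\rm Im}\,(\gamma-iV)^{2a-1},$$
and at $a=1/2$ it gives $I_s\simeq s_1\Lambda_S\arctan(V/\gamma)$. These functions describe the whole crossover from the power law of Ref. [4] to Ohm's law. The slope at zero bias yields

$$1-R_d/R\simeq2\pi\alpha\,s_1\,\Gamma(2-2a)\,\eta^2.\tag{26}$$

For $1/2<a<1$ this correction scales as $g^{4a-2}$, which is much larger than $g^2$.

The crossover is not thermal. A resistor at temperature $T_{\rm eff}$ would dephase $e^{i\theta}$ at the rate $2\pi\alpha T_{\rm eff}$. The rate $\gamma$ is smaller by the factor $(\sin\pi\alpha/\pi\alpha)^2$, because each Cooper pair shifts the phase by a finite step $2\pi\alpha$. Similar smearing of power laws by shot noise was found for tunneling into a biased wire in Ref. [18].

For $\alpha=1/q$, let $R_*=\lim_{g\to0}R_d$. For $a<1/2$ this limit exists by Eq. (23), with derivatives converging by the uniform analyticity bound of Sec. IV A. For $a\ge1/2$ it equals $R$ by Appendix D. If $a$ approaches $1/2$ from below after $g\to0$, then $\eta^2=(1-2a)/s_1s_2\to0$ and Eq. (26) applies. Therefore

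$$1-\frac{R_*}{R}=\begin{cases}0,&a\ge1/2,\\[4pt] \dfrac{2\pi\alpha}{\sin2\pi\alpha}\,(1-2a)\,[1+o(1)],&a\uparrow1/2.\end{cases}\tag{27}$$

The resistance is analytic in $F$ at each $g>0$, but its weak coupling limit has a kink at $F=q/2-1$. The limit $R_*$ has no singularity at $a=1$, where the coupling becomes relevant.

Equation (27) also shows that the analytic function $R_d(g,F)$ is not identically zero. Hence $R_d\ne0$ outside a set of measure zero in the $(g,F)$ plane.

### E. Impurity in a Luttinger liquid

Under the mapping of Refs. [2,4], $\alpha$ is the Luttinger parameter and $I_s$ is the backscattered current. The ratio $R_d/R$ is the conductance in units of its clean value. Odd $q$ corresponds to a point contact at a Laughlin filling. Our results show that a barrier of any strength carries finite zero-frequency current noise once $F>0$. Its conductance is nonzero for almost all $(g,F)$.

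The duality of Ref. [4] leaves our parameter $F$ unchanged. The results therefore also apply to the dual phase-slip model at $R=qR_Q$, where it is the charge that diffuses.

## V. Summary and discussion

For $R=R_Q/q$, the noisy junction reduces to a unitary finite-level problem that loses its memory exponentially. This establishes the noise-generated temperature at every coupling and makes the current analytic. It also settles the regime $a<1/2$ for these resistances: no sub-ohmic term appears, and $T_{\rm eff}$ scales as $g^{1/(1-a)}$. For $1/2\le a<1$ we obtained the full weak coupling crossover of the current.

The proofs assume zero capacitance and the noise cutoff (4). The statements for arbitrary $g$ require $\alpha=1/q$, since the finite-level evolution is not unitary for other fractions. We have not determined the sign of $R_d$ at general coupling or the function $\Phi$ in closed form. Nor have we treated the commensurate lattice problem of Ref. [4], which has no reduction of this kind that we know of.

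## Appendix A: Bound on the Coulomb gas weights

The following is a variant of the Onsager inequalities used for Coulomb gases [19]. Let $\rho_j$ be the distance from $t_j$ to the nearest opposite charge or end of the block. Consider the intervals that contain $t_j$ and are shorter than $\rho_j$. Such an interval lies in the block and contains only like charges, so $Q^2$ is at least the number of charges in it. Keeping only these intervals in Eq. (13) gives

$$w\le\prod_je^{\alpha}\rho_j^{-\alpha}\max(1,\Lambda\rho_j)^{-\alpha F}\le\prod_je^aK(\rho_j)^{1/2}.\tag{A1}$$

The bound also holds at every finite $\epsilon<1/\Lambda$.

The $n$ charges cut the block into $n+1$ gaps. Assign each charge to the adjacent gap on the side where $\rho_j$ is attained, choosing the left in case of a tie. Since $K$ decreases, we may replace $\rho_j$ by the length of that gap. Call a gap empty, single or double according to the number of charges it receives, and let $m_0,m_1,m_2$ count these gaps. Then $n=m_1+2m_2$ and $m_0=m_2+1$.

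Along a run of like charges, the distance to the left obstacle increases and the distance to the right one decreases. Two like neighbors therefore never point at each other. So a double gap always separates opposite charges, and $m_1$ is at least the modulus of the total charge.

Use the total length to eliminate one empty gap. Bound the remaining constraint by $e^{\lambda(\delta-\sum\tau)}$, for any $\lambda>0$. The gap integrals then factorize. An empty gap gives at most $1/\lambda$ and a double gap at most $\kappa$. A single gap gives at most $(\kappa/\lambda)^{1/2}$, by the Cauchy–Schwarz inequality, and also at most $\beta=\int_0^\delta k^{1/2}d\tau$.

There are at most $2^n$ assignments. The configurations with $m_1\ge j$ therefore contribute at most

$$(2e^a)^n\,e^{\lambda\delta}\,\beta^j\,(\kappa/\lambda)^{(n-j)/2}.\tag{A2}$$

Taking $j=0$ and $\lambda=n/\delta$ gives Eq. (14). With $\lambda$ large and fixed, the sum over all $n$ and all paths is $O(\beta^j)$.

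For $V=iy$ with $y>0$, every internal gap in Eq. (8) is damped by at least $e^{-y\tau}$. Apply the same argument on the whole line, where there are $n-1$ gaps and $m_0=m_2-1$. With $\kappa_y=\int_0^\infty ke^{-y\tau}d\tau$, the $n$-charge term of $\Psi(iy)$ is at most $C^ny(\kappa_y/y)^{n/2}$. Hence $\Psi(iy)=s_1\kappa_y+O(\kappa_y^2/y)$, as used in Sec. IV A.

## Appendix B: Strict contraction of a block

A real bias can be absorbed into $\varphi\to\varphi+Vt$, which changes $\bar U$ only by unitary factors. Take $\delta<1/\Lambda$, and suppose first that $\varphi+Vt=0$ on the block.

Write $w(t)$ for the one-charge weight. Two like or opposite charges have weight $w(t)w(s)e^{\mp G(t,s)}$, where $G>0$ is the measure of the intervals inside the block that contain both times. Put $P=BB^T+B^TB$ and $z=g\delta^{1-\alpha}$. Expanding to second order and bounding the rest by Eq. (14), we find

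$$\bar U^\dagger\bar U=1+g^2\!\iint w(t)w(s)\left[(e^{-G}-1)\big(B^2+(B^T)^2\big)-(e^G-1)P\right]dt\,ds+O(z^3).\tag{B1}$$

Since $(B+B^T)^2\ge0$, we have $-B^2-(B^T)^2\le P$. The bracket is therefore at most $-2(\cosh G-1)P$. The matrix $P$ is diagonal, with entries
$$s_p(s_{p-1}+s_{p+1})=2\cos(\pi\alpha)\,s_p^2>0.$$
By scale invariance of the diagonal cell, $\bar U^\dagger\bar U\le1-cz^2+O(z^3)$ with $c>0$. Thus $\|\bar U\|<1$ for small $\delta$.

By dominated convergence, the strict inequality persists when $\varphi+Vt$ is close to a constant on all but a small part of the block. Up to a constant, $\varphi$ is a sum of two independent time-changed Brownian motions. They come from the intervals that leave the block to the left and to the right. On any compact subinterval, such a process approximates any given continuous function with positive probability. Hence $r<1$.

In the scaling limit of Sec. IV C the same proof holds with $z=(\Lambda_S\delta)^{1-a}$.

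## Appendix C: Finiteness of the zero-frequency noise

Set $V=0$, and let $\mathcal U_\pm$ be the evolution under Eq. (1) with $\theta_0\to\theta_0\pm\chi/2$. Then
$$\mathbb E\langle\mathcal U_+^\dagger\mathcal U_-\rangle=1-\tfrac12\chi^2\,\mathbb E\langle N^2\rangle+O(\chi^3).$$
The derivation of Sec. III A expresses this quantity as a sum over paths from height $0$ to height $0$, with $s_p$ replaced by $\sin(\pi\alpha p-\chi/2)$. Each departure from a multiple of $q$ now costs a factor of order $\chi$.

Call the part of a path between successive visits to multiples of $q$ an *excursion*. Its *span* is the set of blocks from its first vertex to its last. In interior blocks an excursion propagates with $\bar U$ or its complex conjugate. At order $\chi^2$ there are three types of terms.

*(i) One excursion with one factor differentiated, or two excursions that share a block.* If the combined span has $m$ blocks, all but at most three carry such a propagator. Section III C bounds the sum of these terms by $Cm\,r^{m}$ for each position of the span.

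In the other two cases the spans $\mathcal C,\mathcal C'$ are disjoint, with $m$ and $m'$ blocks. The average over diagonal cells factorizes into amplitudes $A_{\mathcal C}A_{\mathcal C'}$. Since $\|\bar U\|^2\le\|\bar U\|$, Finner's inequality gives $\mathbb E|A_{\mathcal C}|^2\le Cr^m$.

*(ii) Two neutral excursions.* Adding the excursions to positive and negative heights makes $A_{\mathcal C}$ proportional to ${\rm Im}(\bar\ell\,\bar U\cdots\bar f)$, or to its one-block analogue. Its mean is zero, and it depends only on cells with an index in $\mathcal C$.

Decompose each amplitude into orthogonal components labeled by sets of cells (the Hoeffding decomposition). A given nonempty set of cells occurs for at most $2m$ spans of length $m$. The Cauchy–Schwarz inequality then gives, at fixed $m$ and $m'$,
$$\sum_{\mathcal C,\mathcal C'}\left|\mathbb E A_{\mathcal C}A_{\mathcal C'}\right|\le2\sqrt{mm'}\Big(\sum_{\mathcal C}\mathbb E|A_{\mathcal C}|^2\sum_{\mathcal C'}\mathbb E|A_{\mathcal C'}|^2\Big)^{1/2}\le CT\sqrt{mm'}\,r^{(m+m')/2}.$$

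*(iii) Two excursions $0\to\pm q\to0$.* Let $d$ blocks separate the spans. The intervals that contain $\mathcal C$ and miss $\mathcal C'$ have measure at least $2\alpha\ln(1+d/m)$. They only shift $\varphi$ by a constant on $\mathcal C$, where the total charge has modulus $q$. Averaging over them gives a factor at most
$$(1+d/m)^{-\alpha q^2}=(1+d/m)^{-q}.$$
The sum over $d$ is therefore at most $Cm\,r^{(m+m')/2}$.

All three types are translation invariant and absolutely summable over lengths and separations. The limit $S$ thus exists and is finite.

## Appendix D: The limit $\eta\to0$

Let $\alpha<1/2$ be a reduced fraction with denominator $q$, and keep $a$ bounded. Use units $\gamma=1$ and take $\delta=1$. Then $\kappa=1/s_1s_2$ is fixed, and
$$k(\tau)\le\eta^2\max(1,\tau^{-2a}).$$
As $\eta\to0$, the measure $k\,d\tau$ on any bounded interval concentrates at $\tau=0$. This forces $\Lambda\to\infty$ and, by Cauchy–Schwarz, $\beta\to0$. For $a<1$ we have the sharper bound $\beta\le\eta/(1-a)$.

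Call a configuration *regular* if its double gaps are shorter than $d_1$ and its other gaps are longer than $d_2$. We take $\eta\to0$, then $d_1\to0$, then $d_2\to0$. In the factorized bound (A2):

- a long double gap costs $O(\eta^2d_1^{-2a})$;
- a short empty gap costs $O(d_2)$;
- for $a<1$, a short single gap costs $O(\eta\, d_2^{1-a})$ instead of $O(\eta)$.

Irregular configurations are therefore negligible at leading order.

In a regular configuration each double gap holds a small dipole. Since $|d\ln K/d\ln\tau|\le2a$, a dipole interacts with the other charges through a factor $1+O(d_1/d_2)$. The change of $\varphi$ across it has variance $O(d_1/d_2)$. The dipoles thus decouple, each with integrated weight $\kappa$. Equation (A2) allows these limits to be taken term by term.

*Propagator.* Configurations with a single gap contribute $O(\beta)$ to $\bar U$. The dipoles exponentiate, so in mean square

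$$\bar U\to e^{iV\hat p-\kappa P}={\rm diag}\left(e^{iVp-s_p^2/s_1^2}\right).\tag{D1}$$

No $s_p$ vanishes for $1\le p\le q-1$. Hence $r$ tends to a number below $1$, uniformly for bounded real $V$, and the steady state (17) exists. Unitarity has not been used.

All terms of $\bar\ell$ and $\bar f$ have nonzero charge, so these vectors are $O(\beta)$. It follows that

$$|\Psi_m|\le C\beta^2r^{m-1},\qquad m\ge1.\tag{D2}$$

*Current.* Let $a$ tend to a value below $1$. By Eq. (D2) it suffices to find the order $\eta^2$ of finitely many $\Psi_m$. Apply Appendix A to one interval that covers their blocks, using $W\le w$.

The two-charge path gives $s_1k(\tau)\sin V\tau$, where $\tau$ is its duration. After division by $\eta^2$ it tends to $s_1\tau^{-2a}\sin V\tau$, with dominated convergence.

Every longer path begins with two positive charges and ends with two negative ones. Its first and last charges therefore cannot lie in double gaps, so $m_1\ge2$. Since $m_1$ is even, configurations with $m_1>2$ contribute $O(\eta^4)$.

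If $m_1=2$, the interior charges form consecutive dipoles. The height cannot reach zero early, so the path must be $1,2,1,2,\dots,1,0$. Each dipole contributes $-s_1s_2\kappa=-1$. The ordered positions of $j$ dipoles give $\tau^j/j!$, and the outer pair gives $s_1\eta^2\tau^{-2a}e^{iV\tau}$. Summing over $j\ge0$ produces the kernel
$$s_1\eta^2\,\tau^{-2a}e^{-\tau}e^{iV\tau}.$$
The integral of its imaginary part is Eq. (25).

For bounded complex $V$, the odd part of $\Psi_m$ is at most $\eta^2C^{m+1}$. The interpolation of Sec. IV A and Vitali's theorem then give convergence of the derivatives.

For any $a\ge1/2$ the two-charge term of $I_s$ tends to zero, because $k$ concentrates at the origin. All other terms are $O(\beta^2)$. The same interpolation gives $I_s'(0)\to0$, that is, $R_d\to R$.

*Noise.* Now take $\alpha=1/q$. By Eq. (D1), the bounds of Appendix C are uniform. Any term or amplitude containing a charged block is $O(\beta)$. Within one block, only a single dipole or two successive dipole excursions survive.

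At first order in $\chi$, the two orientations of a dipole have opposite signs and equal limiting weights. The two-dipole term therefore cancels, and the neutral amplitudes $A_{\mathcal C}$ tend to zero in mean square. The single dipole, with its second factor differentiated, contributes $-\frac12\chi^2\kappa\cos\pi\alpha$ per unit time. Restoring units,
$$S\simeq\frac{\gamma\cos\pi\alpha}{s_1s_2}=\frac{\gamma}{2s_1^2}.$$
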